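\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Watkins's conjecture extends to transitive groups\\ with small stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a transitive permutation group on an infinite set $X$, with $2^{|G_x|}<|X|$. We prove that some graph on $X$ has as its automorphisms exactly the permutations preserving every orbit of $G$ on unordered pairs, and we prove the analogue for digraphs. All infinite transitive groups with finite stabilizers are covered. The case of trivial stabilizers is Sutherland's recent solution of Watkins's conjecture, of which we obtain a new proof. The bound on the stabilizers is sharp at every infinite cardinality. We also show that an infinite group has an oriented regular representation if and only if it is not generalized dihedral, and a tournament regular representation if and only if it has no involution. The main tool is an avoidance lemma for infinitely many quadratic equations in a group, which answers a question of Banakh and Protasov.
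\end{abstract}
{\small\noindent\textbf{2020 Mathematics Subject Classification.} Primary 05C25; Secondary 05C20, 05C63, 20B07.\par
\noindent\textbf{Keywords.} Vertex-transitive graph; $2$-closure; regular representation; tournament; infinite group.\par}

\section{Graphical groups and the size of the stabilizer}

A permutation group $G$ on a set $X$ is \emph{graphical} if it is the full automorphism group of a simple graph with vertex set $X$. Let $G^*$ be the group of permutations of $X$ that preserve every $G$-orbit on unordered pairs, and let $G^{(2)}$ be defined in the same way from ordered pairs. These are the \emph{$2^*$-closure} and the \emph{$2$-closure} of $G$. Every $G$-invariant graph admits $G^*$, so a graphical group satisfies $G=G^*$.

Watkins's conjecture for infinite groups, proved by Sutherland \cite{S}, amounts to saying that an infinite \emph{regular} group meets no other obstruction. We determine exactly how large the point stabilizers may be for this to remain true.

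\begin{maintheorem}[Realization for small stabilizers]\label{thm:A}
Let $G$ be a transitive permutation group on a set $X$ of infinite cardinality $\kappa$, and suppose that $2^{|G_x|}<\kappa$ for $x\in X$. There are $2^\kappa$ pairwise nonisomorphic graphs $\Gamma$ on $X$ with
\[
\Aut(\Gamma)=G^*.
\]
Each has diameter two, and any two of its vertices have $\kappa$ common neighbors. There is also a digraph on $X$ with automorphism group $G^{(2)}$.
\end{maintheorem}

In particular, an infinite transitive group with finite stabilizers is graphical if and only if $G=G^*$. The hypothesis on the stabilizer cannot be relaxed, even for groups that are already closed.

\begin{maintheorem}[Sharpness]\label{thm:B}
Let $\aleph_0\le\mu\le\kappa\le2^\mu$. There is a transitive group $A$ of degree $\kappa$, with point stabilizers of order $\mu$, such that $A=A^*=A^{(2)}$ but $A$ is not the automorphism group of any graph or digraph on its domain.
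\end{maintheorem}

Thus, for infinite $\kappa$ and $1\le\mu\le\kappa$, all transitive $2^*$-closed groups of degree $\kappa$ with stabilizers of order $\mu$ are graphical precisely when $2^\mu<\kappa$.

For regular actions the method also settles the two oriented versions of Watkins's problem. If $T\subseteq G\setminus\{1\}$, let $\Cay(G,T)$ be the digraph with arcs $x\to xt$, $t\in T$. Suppose that its only automorphisms are the left translations. It is then an \emph{oriented regular representation} (ORR) if $T\cap T^{-1}=\varnothing$, and a \emph{tournament regular representation} (TRR) if moreover $T\cup T^{-1}=G\setminus\{1\}$. A \emph{generalized dihedral} group is a product $M\rtimes C_2$ with $M$ abelian and $C_2$ acting by inversion.

\begin{maintheorem}[Oriented graphs and tournaments]\label{thm:C}
Let $G$ be an infinite group.
\begin{enumerate}[label=(\roman*),nosep]
\item $G$ has an ORR if and only if it is not generalized dihedral.
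\item $G$ has a TRR if and only if it has no element of order two.
\end{enumerate}
\end{maintheorem}

\subsection{Idea of the proof}

We never compute $G^*$. Instead we treat one pair of distinct orbits on $2$-sets at a time, and add a few orbits of edges that prevent any automorphism from carrying the first to the second. The new edges are built from \emph{generic} group elements. These can be deleted from any short relation in which they occur at most twice, so the triangles that they form with earlier pairs can be listed (Lemma~\ref{lem:triangles}). The inequality $2^{|G_x|}<\kappa$ is what guarantees that generic elements exist.

The graph must also remember the stage at which an edge was added. In the countable case, each stage is labeled by cliques of a new size. In the uncountable case we use alternating dense and sparse layers, as in \cite{S}. A given automorphism need only be shown to preserve the sparse layers from some point on, because every requirement is met cofinally often. This removes the need for a rigid core.

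For Theorem~\ref{thm:C}(i), counts of common in-neighbors encode a rigid coloring of the connection set. For (ii), we hide that oriented graph inside a tournament, from which it can be read off using finite sets with no common in-neighbor.

\subsection{Conventions, notation, and dependencies}

We work in ZFC. Groups act on the left, $N(x)$ is the neighborhood of $x$, and zero and limit ordinals are even. For a subset $C$ of a group, $C^n$ is the set of products of $n$ elements of $C$.

Apart from compactness, Theorems~\ref{thm:A}--\ref{thm:C} use two classical results.
\begin{itemize}[nosep]
\item A coloring of the pairs of an infinite set with finitely many colors has a monochromatic triangle. So does a coloring of the pairs of $(2^\mu)^+$ with $\mu$ colors, for infinite $\mu$ (Ramsey; Erd\H os--Rado \cite{ER}).
\item Consider finitely many events, each determined by some of a family of independent random variables. If each has probability at most $p$ and shares variables with at most $d\ge1$ others, and $4pd\le1$, then all can be avoided simultaneously (the local lemma \cite{EL}).
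\end{itemize}
No result of \cite{S} is assumed.

\subsection{The regular case and the scope of the result}

If $G$ acts regularly, the invariant graphs are its Cayley graphs and $G^*$ is the group $\Xi(G)$ of \cite{S}, up to exchanging left and right. The assertion about graphs in Theorem~\ref{thm:A} then becomes \cite[Theorem~C]{S}. Leemann and de la Salle \cite[Theorem~2]{LdS} computed $\Xi(G)$. In particular, they showed that it equals $G$ unless $G$ is abelian of exponent greater than two or generalized dicyclic. Watkins's conjecture and the Cayley index of every infinite group follow, as in \cite{S}. Since $G^{(2)}=G$ for a regular group, the assertion about digraphs becomes Babai's theorem \cite{Babai}.

For a nonregular example, let $V$ be an infinite vector space over a field $F$ with $2^{|F|}<|V|$. A permutation of $V$ that preserves the direction of every pair has the form $v\mapsto av+b$. The group of these maps is therefore $2^*$-closed, and Theorem~\ref{thm:A} shows that it is graphical.

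\subsection{Related representation results}

The closures above go back to Wielandt \cite{W}. For finite groups, closure does not suffice for representability by one graph or digraph; see \cite{GK,GMZ}. Sutherland \cite{FC} showed that a finite homogeneous coherent configuration of bounded valency can be recovered from boundedly many colors, and that the number of colors must grow with the valency. Under the hypothesis of Theorem~\ref{thm:A}, two colors determine the automorphism group whatever the valency.

Morris and Spiga \cite{MS} classified the finite groups with an ORR, answering a question of Babai. The infinite finitely generated groups were treated in \cite[Proposition~7.2]{LdSAHL}. Some uncountable abelian and generalized dicyclic groups are covered in \cite{S}, where the general case is left open. TRRs of finite groups were studied by Babai and Imrich \cite{BI} and Godsil \cite{Godsil}. We know of no earlier result on TRRs of arbitrary infinite groups.

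Several devices below are borrowed. Recognizing edges through the triangles containing them is the method of \cite{LdSAHL}. The use of quadratic avoidance in this subject, the alternating subgroup layers with small packets, and the coding of colors by ranges of common-neighbor counts come from \cite{S}. The recovery of a well-order from the parity of the larger index appears in \cite{S,FC}. Lemma~\ref{lem:generic} extends a theorem of Banakh and Protasov \cite[Theorem~1]{BP} on finitely many equations.

\paragraph{Organization.}
Section~\ref{sec:generic} constructs generic elements and reduces Theorem~\ref{thm:A} to Proposition~\ref{prop:main}. Sections~\ref{sec:countable} and~\ref{sec:uncountable} prove that proposition for countable and uncountable $X$. Section~\ref{sec:sharp} proves Theorem~\ref{thm:B}, and Section~\ref{sec:oriented} proves Theorem~\ref{thm:C}.

\section{Generic elements and packets}\label{sec:generic}

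\subsection{Quadratic avoidance}

\begin{definition}
An element $t$ of a group is \emph{generic over} a subset $C$ if $t\notin C$ and
\[
t^{\epsilon}bt^{\delta}=d\quad\Longrightarrow\quad b=d
\qquad(b,d\in C,\ \epsilon,\delta\in\{1,-1\}).
\]
\end{definition}
It suffices to test the equations $tbt^{-1}=d$ and $tbt=d$, since the other two arise by exchanging $b$ and $d$.

\begin{lemma}[Existence of generic elements]\label{lem:generic}
Let $H$ be an infinite subgroup of a group $G$, and let $C\subseteq G$ satisfy $2^{|C|}<|H|$. Then $|H|$ elements of $H$ are generic over $C$.
\end{lemma}

We first avoid the conjugacy equations. If two suitably chosen elements then satisfy the same equation of the second kind, their quotient satisfies none.

\begin{proof}
We may assume $1\in C=C^{-1}$. Put $\lambda=\aleph_0$ if $C$ is finite and $\lambda=|C|^+$ otherwise, so $\lambda\le|H|$. Call a set \emph{small} if it has fewer than $\lambda$ elements. Say that $t$ \emph{respects} $D$ if $tbt^{-1}=d$ with $b,d\in D$ implies $b=d$. In that case $t^{-1}$ respects $D$ too.

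\emph{Step 1: if $D$ is small and $|Z|<|H|$, some $t\in H\setminus Z$ respects $D$.}
Let $\theta=\aleph_0$ if $C$ is finite and $\theta=(2^{|C|})^+$ otherwise. As $\theta\le|H|$, we can choose $x_i\in H$, $i<\theta$, with $x_i^{-1}x_j\notin Z$ for $i<j$. If none of these quotients respects $D$, color $i<j$ by a pair $b\ne d$ in $D$ with $x_jbx_j^{-1}=x_idx_i^{-1}$. A monochromatic triangle $i<j<k$ gives
\[
x_jbx_j^{-1}=x_idx_i^{-1}=x_kbx_k^{-1}=x_jdx_j^{-1},
\]
contrary to $b\ne d$.

\emph{Step 2: if $C\subseteq Z$ and $|Z|<|H|$, some $t\in H\setminus Z$ is generic over $C$.}
By Step~1, choose $s_\eta\in H\setminus Z$ for $\eta<\lambda$ so that $s_\xi s_\eta^{-1}\notin Z$ for $\xi<\eta$, and so that $s_\eta$ respects
\[
\bigl(C\cup\{s_\xi^{\pm1}:\xi<\eta\}\bigr)^3.
\]
If some $s_\eta$ is generic we are done. Otherwise each satisfies an equation $xbx=d$ with $b\ne d$ in $C$. The set of these equations is small, so there are $\xi<\eta$ such that $s=s_\xi$ and $r=s_\eta$ satisfy the same one. Thus
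\[
r^{-1}=brd^{-1},\qquad sb=ds^{-1}.
\]
We claim that $t=sr^{-1}$ is generic. Let $b',d'\in C$.

If $tb't^{-1}=d'$, then $r^{-1}b'r=s^{-1}d's$. The choice of $r$ gives $b'=s^{-1}d's$, and the choice of $s$ gives $b'=d'$.

If $tb't=d'$, substitute $brd^{-1}$ for the last factor $r^{-1}$ to obtain $r^{-1}(b'sb)r=s^{-1}d'd$. The choice of $r$ gives $sb'sb=d'd$, that is, $s(b'd)s^{-1}=d'd$. The choice of $s$ gives $b'=d'$. This proves Step~2, and hence the lemma.
\end{proof}

\begin{remark}
The lemma shows that if $2^\mu<|G|$, then any $\mu$ neighborhoods of $1$ in the second Zariski topology of an infinite group $G$ have $|G|$ common points. The pseudocharacter of that topology is therefore at least $\log|G|=\min\{\mu:2^\mu\ge|G|\}$. This answers \cite[Problem~2]{BP}.
\end{remark}

Let $1\in C=C^{-1}$. A finite sequence $(t_1,\dots,t_m)$ is \emph{generic over $C$} if each $t_j$ is generic over $(C\cup\{t_i^{\pm1}:i<j\})^9$.

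\begin{lemma}[Deletion]\label{lem:delete}
Let $(t_1,\dots,t_m)$ be generic over $C$. Consider a word of length at most nine, in elements of $C$ and the letters $t_j^{\pm1}$, whose value is $1$.
\begin{enumerate}[label=(\roman*),nosep]
\item The letter of largest index that occurs does not occur exactly once.
\item If every letter occurs at most twice, then no letter occurs exactly once, and deleting all the letters leaves a word of value $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_j$ be the letter of largest index. A single occurrence would express $t_j$ as a product of at most eight elements of $C\cup\{t_i^{\pm1}:i<j\}$. With two occurrences the relation is $at_j^\epsilon bt_j^\delta c=1$, and genericity gives $abc=1$. Now repeat the argument with the next letter.
\end{proof}

\subsection{Types and triangles}

Until the end of Section~\ref{sec:uncountable}, let $G$, $X$ and $\kappa$ be as in Theorem~\ref{thm:A}. Fix $o\in X$ and put $K=G_o$. Note that $|G|=\kappa$. The \emph{type} of $g\in G$ is
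\[
[g]=KgK\cup Kg^{-1}K,
\]
and the type of a pair $\{ao,bo\}$ is $[a^{-1}b]$. Two pairs lie in the same $G$-orbit exactly when their types agree. We say that a pair lies in a subset of $G$ if its type does.

A union $S$ of types other than $K$ is the \emph{connection set} of a $G$-invariant graph, whose edges are the pairs in $S$. Each type contributes at most $2|K|$ neighbors to a vertex. If the three sides of a triple of points have types $[u],[v],[w]$, then
\begin{equation}\label{eq:triangle}
u^{\pm1}k_1v^{\pm1}k_2w^{\pm1}k_3=1
\end{equation}
for some choice of signs and some $k_1,k_2,k_3\in K$.

\begin{lemma}[Triangles of a packet]\label{lem:triangles}
Let $g\notin K$, let $C\supseteq K\cup[g]$ be a union of types, and let $(t_1,\dots,t_m,s)$ be generic over $C$, with $m\ge1$. Put $t_0=1$ and
\begin{equation}\label{eq:packet}
T=\bigcup_{0\le i<j\le m}[t_i^{-1}t_j],\qquad W=[s]\cup[t_1^{-1}s]\cup[g^{-1}s].
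\end{equation}
Then $C$, $T$ and $W$ are pairwise disjoint. For three distinct points whose sides all lie in $C\cup T\cup W$, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item The last of $C,T,W$ to contain a side contains at least two sides.
\item It is impossible that one side lies in $C$ and two lie in $T$.
\item If one side lies in $T$, no side has type $[g^{-1}s]$.
\item Suppose that one side has type $[c]\subseteq C$ and two lie in $W$. Then either exactly one of these two has type $[g^{-1}s]$ and $[c]=[g]$, or both have that type and $[c]\subseteq[g][g]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent types by the words in \eqref{eq:packet} or by elements of $C$, and apply Lemma~\ref{lem:delete} to \eqref{eq:triangle}. A failure of (a), or of disjointness, would give a relation whose last letter occurs once. In (b), each letter occurs at most twice, and deletion shows that the side in $C$ has type $K$. This is impossible for distinct points.

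If (c) fails, the third side lies in $W$ by (a), and every letter occurs at most twice. The side in $T$ involves some letter $t_j$ with $j\ge1$. That letter must occur again, so the third side is represented by $t_1^{-1}s$. Deletion now gives $g\in K$, a contradiction.

In (d), every letter again occurs at most twice. Deletion gives $c\in K$, $c\in[g]$ or $c\in[g][g]$, according as none, one or both of the sides in $W$ have type $[g^{-1}s]$. The first case is impossible.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:A}}

\begin{proposition}\label{prop:main}
There are a set $J$ of cardinality $\kappa$ and distinct $G$-invariant graphs $\Gamma_B$ on $X$, for $B\subseteq J$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Every isomorphism $\Gamma_B\to\Gamma_{B'}$ belongs to $G^*$.
\item For every $g\notin K$ there are $\kappa$ points $so$, with $s$ generic over $(K\cup[g])^9$, that are adjacent to both $o$ and $go$ in every $\Gamma_B$.
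\end{enumerate}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:A}]
The group $G^*$ preserves every $\Gamma_B$. Hence (i) gives $\Aut(\Gamma_B)=G^*$ and shows that isomorphic members of the family are equal. Part (ii) supplies the common neighbors. There is more than one type of pair, so $G^*$ is not the symmetric group. Thus $\Gamma_B$ is not complete, and its diameter is two.

From each type in the connection set of $\Gamma_\varnothing$, choose one of its one or two double cosets. Let $\Delta$ have an arc $ao\to bo$ whenever $a^{-1}b$ lies in a chosen double coset. Then $G^{(2)}\le\Aut(\Delta)\le G^*$. Moreover, an automorphism $\phi$ of $\Delta$ preserves the $G$-orbit of every \emph{ordered} pair of adjacent points.

Suppose that $\phi\notin G^{(2)}$. After composing with elements of $G$, we have $\phi(o)=o$ and $\phi(go)=g^{-1}o$ for some $g$ with $g^{-1}\notin KgK$. Take $s$ as in (ii) and write $\phi(so)=ho$. Then $h\in KsK$ and $gh\in Kg^{-1}sK$, so
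\[
gk_1sk_2=k_3g^{-1}sk_4
\]
for some $k_i\in K$. Deleting $s$ gives $g^{-1}\in KgK$, a contradiction.
\end{proof}

The two proofs of Proposition~\ref{prop:main} share a schedule. A \emph{request} is a pair $(g,g')$ of elements of $G\setminus K$ with $[g]\ne[g']$. Fix $J\subseteq\kappa$ of cardinality $\kappa$, and a list $(g_\xi,g'_\xi)_{\xi<\kappa}$ in which every request occurs at $\kappa$ indices outside $J$. Stage $\xi$ will produce sets $T_\xi$ and $W_\xi$ of the form \eqref{eq:packet}, with $g=g_\xi$. The graph $\Gamma_B$ will omit the packets $W_\xi$ with $\xi\in B$.

If (i) fails, then by composing with elements of $G$ we obtain an isomorphism $\phi:\Gamma_B\to\Gamma_{B'}$ and a request $(g,g')$ with
\begin{equation}\label{eq:bad}
\phi(o)=o,\qquad\phi(go)=g'o.
\end{equation}
It is enough to rule this out.

\section{Cliques and the countable case}\label{sec:countable}

Suppose $\kappa=\aleph_0$, so that $K$ is finite, and put $d=6|K|$. At stage $n$, define the finite union of types
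\[
C_n=K\cup[g_n]\cup[g'_n]\cup[g'_n][g'_n]\cup\bigcup_{j<n}(C_j\cup T_j\cup W_j).
\]
Choose an integer $m_n$ larger than $2d$, $|C_n|$ and all earlier $m_j$. By Lemma~\ref{lem:generic}, there is a sequence $(t_1,\dots,t_{m_n},s)$ generic over $C_n$. Define $T_n$ and $W_n$ from it by \eqref{eq:packet}, with $g=g_n$. Let $\Gamma_B$ have connection set
\[
\bigcup_nT_n\cup\bigcup_{n\notin B}W_n.
\]
Call the disjoint sets $T_0,W_0,T_1,W_1,\dots$, in this order, the \emph{layers}. The graphs $\Gamma_B$ are distinct, and the stages outside $J$ give Proposition~\ref{prop:main}(ii). References (a)--(d) are to Lemma~\ref{lem:triangles}. By (a), the highest layer in a triangle contains at least two of its edges.

\begin{lemma}[Recognition of $T_n$]\label{lem:cliques}
An edge of $\Gamma_B$ lies in $T_n$ if and only if it belongs to a clique with $m_n+1$ vertices but to no clique with $m_{n+1}+1$ vertices.
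\end{lemma}
\begin{proof}
Let $Q$ be a finite clique with more than $2d$ vertices, and let $L$ be the highest layer containing one of its edges. By (a), being equal or joined by an edge below $L$ is an equivalence relation on $Q$. It has at least two classes, and all edges between classes lie in $L$.

If $L=W_j$, each vertex has at most $d$ neighbors through $L$. The complement of each class then has at most $d$ points, so $|Q|\le2d$, a contradiction. Hence $L=T_j$ for some $j$, and by (b) the classes are singletons. All edges of $Q$ thus lie in $T_j$, and
\[
|Q|\le|T_j|+1\le|C_{j+1}|<m_{j+1}.
\]
On the other hand, every edge in $T_j$ belongs to a translate of the clique $\{t_0o,\dots,t_{m_j}o\}$ of stage $j$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i) for countable $X$]
Assume \eqref{eq:bad}, and choose $n\notin J$ with $(g_n,g'_n)=(g,g')$. Call an edge \emph{marked} if it belongs to a triangle one of whose other edges lies in $T_n$. In each graph, this property depends only on the type of the edge. By Lemma~\ref{lem:cliques}, $\phi$ preserves it. By (a) and (b), no edge in a layer below $T_n$ is marked.

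Use the elements $t_1,s$ of stage $n$. In $\Gamma_B$, the edge $\{o,so\}$ is marked, as the vertex $t_1o$ shows. The edge $\{go,so\}$ is unmarked, by (a) and (c). Put $w=\phi(so)$. In $\Gamma_{B'}$, then, $\{o,w\}$ is a marked edge and $\{g'o,w\}$ is an unmarked edge. In particular, their types differ.

The higher of the layers containing these two edges belongs to a stage $j\ge n$. The pair $\{o,g'o\}$ lies in $C_n\subseteq C_j$. By (a) and (b), both edges lie in $W_j$. Since their types differ, (d) gives $[g_j]=[g']$. Hence $j>n$, and $T_n\subseteq C_j$.

Now take a triangle witnessing that $\{o,w\}$ is marked. It has one edge in $T_n$ and, by (a), two in $W_j$. By (d), $T_n$ meets $[g']\cup[g'][g']$. This set lies in $C_n$, which is disjoint from $T_n$, a contradiction.
\end{proof}

\section{Alternating layers and the uncountable case}\label{sec:uncountable}

\subsection{The construction}

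Suppose $\kappa>\aleph_0$. Put $\lambda=\aleph_0$ if $K$ is finite and $\lambda=|K|^+$ otherwise, so that $\lambda<\kappa$. Choose a subgroup $G_0\ge K$, of order $\lambda$ if $\kappa$ is regular and of order $\lambda^+$ if $\kappa$ is singular. Well-order $G$ in type $\kappa$. We build a continuous, strictly increasing chain $(G_\alpha)_{\alpha<\kappa}$, adjoining one element at each successor step. Every $G_\alpha$ then has fewer than $\kappa$ elements.

At stage $\xi$, let $\alpha=4\cdot\xi$. If $g_\xi$ and $g'_\xi$ are not both in $G_\alpha$, replace the request by a fixed request from $G_0$. Every request still occurs $\kappa$ times outside $J$. Make the following four extensions:
\begin{enumerate}[label=(\arabic*),nosep]
\item adjoin an element $t\notin G_\alpha$;
\item adjoin the first element outside $G_{\alpha+1}$;
\item adjoin an element $s\notin G_{\alpha+2}$;
\item adjoin the first element outside $G_{\alpha+3}$.
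\end{enumerate}
Here Lemma~\ref{lem:generic} allows us to choose $(t,s)$ generic over $K\cup[g_\xi]\cup[g'_\xi]$. Define $T_\xi$ and $W_\xi$ by \eqref{eq:packet}, with $m=1$ and $t_1=t$. Thus
\[
T_\xi=[t]\subseteq G_{\alpha+1}\setminus G_\alpha,\qquad W_\xi\subseteq G_{\alpha+3}\setminus G_{\alpha+2}.
\]
The chain exhausts $G$. Let $\Gamma_B$ have connection set
\[
(G_0\setminus K)\ \cup\bigcup_{\alpha\text{ odd}}(G_{\alpha+1}\setminus G_\alpha)\ \cup\ \bigcup_{\xi<\kappa}T_\xi\ \cup\bigcup_{\xi\notin B}W_\xi.
\]
Again these graphs are distinct and satisfy Proposition~\ref{prop:main}(ii).

Put $X_\alpha=G_\alpha o$, and call $L_\alpha=X_{\alpha+1}\setminus X_\alpha$ \emph{layer $\alpha$}. The set $X_0$ is a clique of size $|G_0|\ge\lambda$, and $|L_\alpha|\ge|X_0|$. A pair with one point in $X_\alpha$ and one in $L_\alpha$ lies in $G_{\alpha+1}\setminus G_\alpha$. This gives the \emph{layer rule}:
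\begin{itemize}[nosep]
\item for odd $\alpha$, the sets $X_\alpha$ and $L_\alpha$ are completely joined;
\item for even $\alpha$, a point of either set has fewer than $\lambda$ neighbors in the other.
\end{itemize}

\subsection{Eventual recovery of the layers}

\begin{lemma}\label{lem:layers}
Let $\phi:\Gamma_B\to\Gamma_{B'}$ be an isomorphism fixing $o$. There is $\delta<\kappa$ such that $\phi(L_\alpha)=L_\alpha$ for every even $\alpha\ge\delta$.
\end{lemma}

We first find one invariant set $X_\delta$. Adjacency to it distinguishes the odd layers from the even ones, and the odd layers then put the even ones in order.

\begin{proof}
\emph{An even $\delta$ with $\phi(X_\delta)=X_\delta$.} If $\kappa$ is regular, choose $\delta_0<\delta_1<\cdots$ below $\kappa$ with $\phi^{\pm1}(X_{\delta_n})\subseteq X_{\delta_{n+1}}$, and take $\delta=\sup_n\delta_n$.

If $\kappa$ is singular, we may take $\delta=0$, because in each of our graphs
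\[
y\in X_0\quad\Longleftrightarrow\quad N(o)\setminus N(y)\text{ contains no clique of size }\lambda^+.
\]
To see this, first let $y\in X_0$. Apart from $y$ itself, the set $N(o)\setminus N(y)$ lies in even layers, with fewer than $\lambda$ points in each. A clique of size $\lambda^+$ in it would meet $\lambda^+$ layers. One of its points would then have at least $\lambda$ neighbors in lower layers, contrary to the layer rule.

Conversely, let $y=ao\in L_\alpha$. If $\alpha$ is even, removing $o$ and the neighbors of $y$ from $X_0$ leaves a clique as required. If $\alpha$ is odd, choose $b\in G_1\setminus G_0$. The clique $abX_0$ lies in $L_\alpha\subseteq N(o)$. Translation by $a^{-1}$ carries $y$ to $o$ and this clique into $L_0$, so $y$ has fewer than $\lambda$ neighbors in it. Removing them leaves a clique as required.

\emph{Ordering the even layers.} Let $U$ be the union of the odd layers above $\delta$. By the layer rule, $U$ is the set of points outside $X_\delta$ that are adjacent to all of $X_\delta$. Hence $\phi$ preserves $U$, and also the union of the even layers $L_\alpha$ with $\alpha\ge\delta$. For $w\in L_\alpha$ and $w'\in L_\beta$ in this union, we claim that
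\[
\alpha<\beta\quad\Longleftrightarrow\quad|(U\cap N(w))\setminus N(w')|\ge\lambda.
\]
If $\alpha<\beta$, then $L_{\alpha+1}\subseteq U\cap N(w)$, and $w'$ has fewer than $\lambda$ neighbors in $L_{\alpha+1}$. If $\alpha\ge\beta$, then $U\setminus N(w')\subseteq X_\beta\subseteq X_\alpha$, where $w$ has fewer than $\lambda$ neighbors.

Thus $\phi$ permutes the even layers from $\delta$ on and preserves their order. As this order is a well-order, $\phi$ fixes each of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i) for uncountable $X$]
Assume \eqref{eq:bad} and take $\delta$ from Lemma~\ref{lem:layers}. Choose a stage $\xi\notin J$ with request $(g,g')$ and $\alpha=4\cdot\xi\ge\delta$, and let $t,s$ be its elements. In $\Gamma_B$, the point $to$ is adjacent to $o$, and $so$ is adjacent to $o$, $to$ and $go$. Put
\[
r=\phi(to)\in L_\alpha,\qquad w=\phi(so)\in L_{\alpha+2}.
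\]
In $\Gamma_{B'}$, the edge $\{o,r\}$ must lie in $T_\xi$, and the edges from $w$ to $o$, $r$ and $g'o$ must lie in $W_\xi$. Lemma~\ref{lem:triangles}(c), applied to $o,r,w$, shows that $\{o,w\}$ does not have type $[g^{-1}s]$. Lemma~\ref{lem:triangles}(d), applied to $o,g'o,w$, then gives $[g']=[g]$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Closed groups beyond the threshold}\label{sec:sharp}

We construct a group with three orbits on pairs that can be permuted arbitrarily while all the other orbits stay fixed. A graph must treat two of the three alike.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The group.} Let $|I|=\mu$. Let $Y$ be the additive group of those $y\in\F_4^I$ that agree, outside a finite set, with a constant $y_\infty\in\F_2$. Choose a subgroup $Q\le\F_2^I$ of order $\kappa$ containing the finitely supported vectors and the all-one vector $\one$. Put $X=Y\times Q$. Then $|Y|=\mu$ and $|X|=\kappa$.

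Let $K\le\Aut(X,+)$ be generated by the following maps, all of which fix the second component of $(y,q)$:
\begin{itemize}[nosep]
\item the \emph{shears}, which replace a single $y_i$ by $y_i+cq_i$, where $c\in\F_4$;
\item the \emph{scalings}, which multiply finitely many of the $y_i$ by nonzero scalars whose product is $1$.
\end{itemize}
We have $|K|=\mu$. Put $G=X\rtimes K$ and $A=G^*$. Then $A$ is transitive and $A=A^*=A^{(2)}$. As $X$ has exponent two, the orbits of $G$ and of $A$ on pairs, ordered or not, correspond to the $K$-orbits of differences.

\emph{The orbits.} The group $K$ preserves
\[
q,\qquad y_\infty,\qquad Z(y,q)=\{i:y_i=q_i=0\}.
\]
Call $(y,q)$ \emph{special} if $q=0$ and $Z(y,q)=\varnothing$. In that case $y_\infty=1$, and $K$ also preserves $\pi(y)=\prod_iy_i\in\F_4^\times$.

These invariants determine the orbit. Indeed, two points with the same invariants differ in finitely many coordinates. At those with $q_i=0$, both entries are nonzero, and we match them by multiplication. For special points the multipliers have product $1$. Otherwise we can correct the product at a coordinate where $q_i=1$ or $y_i=0$. Shears remove the remaining differences. In particular, there are exactly three special orbits.

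\emph{The group $A$ is not graphical.} Multiplying one coordinate of $y$ by $c\in\F_4^\times$, and squaring all coordinates of $y$, are automorphisms of $(X,+)$. They fix every nonspecial orbit and act on the special ones by $\pi\mapsto c\pi$ and $\pi\mapsto\pi^2$. Together they induce all six permutations of the special orbits.

An $A$-invariant graph or digraph is a Cayley graph of $X$ whose connection set is a union of $K$-orbits. Two special orbits are both inside or both outside this set. A map as above that transposes these two is an automorphism of the graph, and it does not belong to $A$.

\emph{The stabilizer has order $\mu$.} Let $\phi\in A$ fix $0$. Then $\phi$ preserves the component $q$ of every point. Two points $x,x'$ have the same entries $(y_i,q_i)$ exactly when $i\in Z(x+x')$. Hence $\phi$ acts coordinatewise, through permutations $\sigma_i$ of $\F_4\times\F_2$ that preserve the second entry.

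Suppose that $\phi$ also fixes $(\one,0)$, $(0,\one)$ and $(\one,\one)$. Each $\sigma_i$ then fixes $\F_2\times\F_2$ pointwise. Take $q\in\{0,\one\}$, and obtain $y$ from $\one$ by replacing its $i$-th entry with $c\in\F_4^\times$. The points $(0,q)$ and $(y,q)$ have a special difference with $\pi=c$. So do their images, which forces $\sigma_i(c,q_i)=(c,q_i)$. Thus $\phi=1$.

An element of the stabilizer $A_0$ is therefore determined by the images of three points, and each image has at most $|Y|=\mu$ possible values. Since $K\le A_0$, we conclude that $|A_0|=\mu$.
\end{proof}

\section{Oriented graphs and tournaments}\label{sec:oriented}

In this section $G$ is an abstract group of infinite cardinality $\kappa$. Call $F\subseteq G$ \emph{oriented} if $F\cap F^{-1}=\varnothing$, and let $N=\{g\in G:g^2\ne1\}$.

The conditions in Theorem~\ref{thm:C} are necessary. The connection set of an ORR lies in $N$. It also generates $G$, since otherwise the digraph is disconnected and has a nontrivial automorphism fixing a vertex. In a generalized dihedral group, $N$ does not generate. A TRR requires $N=G\setminus\{1\}$.

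Conversely, it is known that $N$ generates $G$ unless $G$ is generalized dihedral \cite[Proposition~5.2]{Babai}. We recall the argument. Suppose $M=\cl N\ne G$. Every element outside $M$ is an involution and hence inverts $M$, so $M$ is abelian. If $N$ is empty, $G$ has exponent two and is generalized dihedral. Otherwise a product of two elements outside $M$ centralizes $M$, so it lies in $M$. Then $M$ has index two and $G$ is again generalized dihedral.

\subsection{A rigid oriented connection set}\label{sec:orr}

Assume that $N$ generates $G$. If $a\in N$ and $s$ is generic over $\{a,a^{-1}\}$, then $sa\in N$. So $N$ is infinite and contains an oriented set $F_0$ of size three.

We construct $T=\bigcup_{\alpha<\kappa}W_\alpha$ from \emph{packets} $W_\alpha=s_\alpha F_\alpha$, where for $\alpha>0$ the set $F_\alpha$ is oriented and has one or two elements. Writing $T_\alpha=\bigcup_{\beta<\alpha}W_\beta$, we require
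\begin{equation}\label{eq:fresh}
T_{\alpha+1}\text{ is oriented},\qquad
T_\alpha^{-1}W_\alpha\cap\bigl(T_\alpha^{-1}T_\alpha\cup F_\alpha^{-1}F_\alpha\bigr)=\varnothing.
\end{equation}
The elements of $T_\alpha^{-1}W_\alpha$ and their inverses are the \emph{cross differences} of stage $\alpha$. By \eqref{eq:fresh}, the packets are disjoint, each cross difference belongs to a single stage, and none lies in $W_0^{-1}W_0$.

Fix $b\in W_0$ once $W_0$ has been chosen. Each stage $\alpha>0$ carries out at most one of the following tasks.
\begin{itemize}
\item \emph{Generation}, one task for each $a\in N$. If $a\notin\cl{T_\alpha}$, take $F_\alpha=\{a,b\}$. Then $a^{-1}b\in W_\alpha^{-1}W_\alpha$, so $a\in\cl{T_{\alpha+1}}$.
\item \emph{Marking}, one task for each ordered pair $(t,t')$ of distinct points of one packet. Take $F_\alpha=\{t\}$ and $W_\alpha=\{w\}$, and require $wt^{-1}w\ne t'$. Declare the two elements $(t^{-1}w)^{\pm1}$ \emph{marked}. The requirement ensures that $t'^{-1}w$ is unmarked.
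\item \emph{Counting}. For a cross difference $g$ of stage $\beta$, let $c(g)\in\{0,1,2,3\}$ be the parity of $\beta$, increased by $2$ if $g$ is marked. For each inverse pair of cross differences, write one member as $g=t^{-1}t'$ with $t,t'\in T_{\beta+1}$. Create $6c(g)$ tasks if $g^2\ne1$, and $3c(g)$ tasks if $g^2=1$. Each of them takes $F_\alpha=\{t,t'\}$.
\end{itemize}
When there is nothing to do, take $F_\alpha=\{b\}$. To schedule the tasks, reserve pairwise disjoint sets of $\kappa$ stages: one for generation, and for each $\beta$ a set of later stages for the tasks created at stage $\beta$.

The element $s=s_\alpha$ can always be chosen. The packet is oriented if $sas\ne a'^{-1}$ for all $a,a'\in F_\alpha$, and the marking requirement is $s^2\ne t't^{-1}$. These are finitely many conditions $sus\ne v$ with $u\ne v$, so they have $\kappa$ solutions by Lemma~\ref{lem:generic}. The rest of \eqref{eq:fresh} excludes fewer than $\kappa$ values.

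\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
The set $T$ is oriented and generates $G$. In $\Cay(G,T)$, the number of common in-neighbors of $x$ and $xg$ is
\[
\nu(g)=|\{t\in T:tg\in T\}|.
\]
Let $g$ be a cross difference of stage $\alpha$. If $t$ and $tg$ lie in different packets, the later one is $W_\alpha$, so there are at most four such $t$. If they lie in one packet $W_\beta$, then $\beta>\alpha$ by \eqref{eq:fresh}. Since $g\in\cl{T_\beta}$, stage $\beta$ is not a generation stage, so it is a counting stage for $g^{\pm1}$. Hence
\[
6c(g)\le\nu(g)\le6c(g)+4.
\]
Similarly, $\nu(g)\le3$ for $1\ne g\in W_0^{-1}W_0$.

Let $\phi$ be an automorphism fixing $1$. It permutes $T$ and preserves the color $\lfloor\nu(t^{-1}t')/6\rfloor$ of each pair of distinct points of $T$. Let $p(t,t')$ be the parity of this color. It is $0$ inside $W_0$, and it is the parity of $\beta$ between $W_\alpha$ and $W_\beta$ when $\alpha<\beta$.

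Call $t,t'\in T$ \emph{twins} if $p(t,r)=p(t',r)$ for all $r\in T\setminus\{t,t'\}$. The three points of $W_0$ are mutual twins. Points $t\in W_\alpha$ and $t'\in W_\beta$ with $\alpha<\beta$ are not twins: take $r\in W_{\alpha+1}$ if $\alpha$ and $\beta$ have the same parity, and $r\in W_0\setminus\{t\}$ otherwise. So $W_0$ is the only set of three mutual twins, and $\phi$ preserves it. Comparison with $W_0$ shows that $\phi$ also preserves the parity of the stage of each point.

Suppose that $\alpha>0$ and that $\phi$ preserves $T_\alpha$. Then $W_\alpha$ consists of those $t\in T\setminus T_\alpha$ that have the parity of $\alpha$ and satisfy $p(t,r)\equiv\alpha+1\pmod2$ for all $r\in T\setminus T_\alpha$ of the opposite parity. Indeed, a later point of the same parity fails this test at $r\in W_{\alpha+1}$. By induction, $\phi$ preserves every packet.

If $t\ne t'$ lie in one packet, their marking task supplies a singleton packet $\{w\}$. The pair $\{t,w\}$ has color at least $2$, and $\{t',w\}$ has color at most $1$. As $\phi(w)=w$, we get $\phi(t)\ne t'$. Thus $\phi$ fixes $T$ pointwise.

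For an arbitrary automorphism $\phi$, apply this to $y\mapsto\phi(x)^{-1}\phi(xy)$. We obtain $\phi(xt)=\phi(x)t$ for all $x\in G$ and $t\in T$. Since $T$ generates $G$, $\phi$ is a left translation.
\end{proof}

\begin{remark}
It is asked in \cite{S} whether every infinite group that is not generalized dihedral has an involution-free Cayley graph with automorphism group $\Xi(G)$, which would yield an ORR. That stronger statement is false. Let $G=C_4\times B$, with $B$ infinite of exponent two, and let $z$ be the involution of $C_4$. Every element of order four satisfies $g^{-1}=gz$. In an undirected Cayley graph whose connection set has no involution, $1$ and $z$ therefore have the same neighbors. Their transposition is an automorphism outside $\Xi(G)$.
\end{remark}

\subsection{Encoding the oriented graph in a tournament}

Assume from now on that $G$ has no involution. We can then avoid the equations $sbs=d$ even when $b=d$.

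\begin{lemma}\label{lem:noinv}
For every finite $C\subseteq G$, there are $\kappa$ elements $s$ with $sCs\cap C=\varnothing$.
\end{lemma}
\begin{proof}
Choose $a\in G$ so that $R(a)=\{b\in C:aba\in C\}$ is as small as possible. Let $t$ be generic over $\{1\}\cup Ca\cup a^{-1}C$. If $b\in R(at)$, then $t(ba)t=a^{-1}d$ for some $d\in C$, so $ba=a^{-1}d$. Thus $b\in R(a)$, and conjugation by $ba$ inverts $t$. By minimality, $R(at)=R(a)$.

Suppose that $b\in R(a)$. Then $ba$ inverts every such $t$. Since $t\ne t^{-1}$, the element $ba$ does not have odd order, so it has infinite order. Lemma~\ref{lem:generic} now provides a generic $t$ inside $\cl{ba}$, which $ba$ cannot invert. Hence $R(a)$ is empty, and $s=at$ works for every generic $t$.
\end{proof}

There is a set $\Sigma\ni1$ of $907$ elements such that $|g\Sigma\cap\Sigma|\le1$ for all $g\ne1$. Indeed, we need the quotients $ab^{-1}$ of distinct elements of $\Sigma$ to be distinct. A new element $s$ need only avoid a finite set and satisfy $sb^{-1}s\ne a$ for all old $a,b$, so Lemma~\ref{lem:noinv} applies.

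Partition $\Sigma\setminus\{1\}$ into sets $A_i$ of size $200$ and $B_i$ of size $100+i$, for $i=1,2,3$. With $A_4=A_1$, put
\[
D_i=\{1\}\cup A_i\cup A_{i+1}\cup B_i,\qquad E=A_1\cup A_2\cup A_3.
\]
Then $|D_i|=501+i$, $|E|=600$ and $|D_i\cap E|=400$. All translates below are left translates.

\begin{lemma}\label{lem:P}
There are an ORR $\Cay(G,T)$ and a set $P$ with $G\setminus\{1\}=P\sqcup P^{-1}$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item a set $Y$ of at most $504$ elements has a translate inside $P$ if and only if it contains no translate of $D_1$, $D_2$ or $D_3$;
\item $gE\subseteq P$ if and only if $g\in T$.
\end{enumerate}
\end{lemma}

We prescribe $P$ on widely separated finite patches to obtain the required inclusions. The local lemma then completes $P$ without creating unwanted ones.

\begin{proof}
\emph{Patches.} A \emph{patch} is a finite set $Z$ whose elements are declared positive (in $P$) or negative (in $P^{-1}$). The elements of $Z^{-1}$ receive the opposite signs. Run the construction of Section~\ref{sec:orr}, and at stage $\alpha$ declare the patch $W_\alpha E$ positive.

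Between these stages, treat in turn each nonempty set $Y$ of at most $504$ elements that contains no translate of any $D_i$. Call $gD_i$ \emph{close} to $Y$ if $|gD_i\setminus Y|<50$. Two different sets of the form $gD_i$ have a union of more than $800$ elements, so at most one is close to $Y$. If there is one, choose a point $y$ of it outside $Y$. For a suitable $s$, make a patch in which $sY$ is positive and $sy$, if $y$ was chosen, is negative.

We choose the translating elements so that no translate of $\Sigma$ meets two of the sets $Z,Z^{-1}$, as $Z$ ranges over all patches. Each new patch has the form $Z=sZ_0$, with $Z_0$ finite and already known. Separation from earlier patches and their inverses excludes fewer than $\kappa$ values of $s$. Separation of $Z$ from $Z^{-1}$ means
\[
s(Z_0\Sigma^{-1}\Sigma)s\cap Z_0^{-1}=\varnothing.
\]
Lemma~\ref{lem:noinv} gives $\kappa$ elements satisfying this together with the finitely many inequalities needed in Section~\ref{sec:orr}. So the construction can be completed. The prescribed signs are consistent, and $1$ receives none.

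\emph{Forbidden sets.} It remains to ensure that $P$ contains no \emph{forbidden set}, meaning a set $gD_i$, or a set $gE$ with $g\notin T$. We claim that a forbidden set with no negative element has at least $50$ unsigned elements. It meets at most one of the sets $Z,Z^{-1}$, and there are three cases to check.
\begin{itemize}[nosep]
\item A set $Z^{-1}$ has at most one positive element.
\item A patch $W_\alpha E$ is a union of at most three translates of $E$. It meets $gD_i$ in at most $402$ points, and it meets $gE$ in at most three points when $g\notin T$.
\item In the patch for $Y$, the positive elements form $sY$. We have $|gE\setminus sY|\ge96$. If $|gD_i\setminus sY|<50$, then $s^{-1}gD_i$ is close to $Y$, so $gD_i$ contains the negative element $sy$.
\end{itemize}
This proves the claim.

\emph{Completion.} From each unsigned inverse pair in $G\setminus\{1\}$, choose the positive member independently and uniformly. A forbidden set containing $1$, a negative element, or two mutually inverse elements never lies in $P$. By the claim, any other lies in $P$ with probability at most $2^{-50}$.

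An element belongs to at most $502+503+504+600=2109$ forbidden sets. Each event therefore shares variables with at most $600\cdot2\cdot2109<2^{22}$ others. By the local lemma, any finitely many of the events can be avoided. Each depends on finitely many choices, so compactness gives a choice avoiding all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $\phi$ be an automorphism of the tournament $\Cay(G,P)$. A vertex $x$ is a common in-neighbor of a set $Y$ exactly when $x^{-1}Y\subseteq P$. No translate of one $D_i$ contains a translate of another. By Lemma~\ref{lem:P}(i), the translates of $D_1,D_2,D_3$ are thus exactly the minimal sets of size at most $504$ with no common in-neighbor. The three sizes differ, so $\phi$ permutes the translates of each $D_i$.

For $i\ne j$, the sets $gD_i$ and $hD_j$ share two or more points if and only if $g=h$. Hence there is a single permutation $\psi$ of $G$ with $\phi(gD_i)=\psi(g)D_i$ for all $g$ and $i$. The three sets $gD_i$ intersect in $\{g\}$, so $\psi=\phi$. The points lying in exactly two of them form $gE$, so $\phi(gE)=\phi(g)E$.

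By Lemma~\ref{lem:P}(ii), $x$ is a common in-neighbor of $gE$ if and only if $x^{-1}g\in T$. Therefore $\phi$ is an automorphism of the ORR $\Cay(G,T)$, and so it is a left translation.
\end{proof}

\section{Further questions}

Theorems~\ref{thm:A} and~\ref{thm:B} concern transitive actions. We have not determined whether Theorem~\ref{thm:A} extends to all actions of an infinite group $G$ in which $2^{|G_x|}<|G|$ for every point $x$. Theorem~\ref{thm:C} is proved only for regular actions. Its natural extension would realize $G^{(2)}$ by a tournament whenever $2^{|G_x|}<|X|$ and no element of $G$ interchanges two points. Finally, our graphs have valence $\kappa$. For an infinite finitely generated transitive group with finite stabilizers, one may ask whether $G^*$ can be realized by a locally finite graph, as it can for regular actions \cite{LdSAHL,LdS}.

\begin{thebibliography}{99}\small
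\bibitem{Babai} L.~Babai, \emph{Infinite digraphs with given regular automorphism groups}, J. Combin. Theory Ser. B \textbf{25} (1978), 26--46.
\bibitem{BI} L.~Babai and W.~Imrich, \emph{Tournaments with given regular group}, Aequationes Math. \textbf{19} (1979), 232--244.
\bibitem{BP} T.~Banakh and I.~Protasov, \emph{Zariski topologies on groups}, arXiv:1001.0601.
\bibitem{EL} P.~Erd\H os and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, Vol.~II, North-Holland, 1975, 609--627.
\bibitem{ER} P.~Erd\H os and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.
\bibitem{GMZ} M.~Giudici, L.~Morgan and J.-X.~Zhou, \emph{On primitive $2$-closed permutation groups of rank at most four}, arXiv:2110.07896.
\bibitem{Godsil} C.~D.~Godsil, \emph{Tournaments with prescribed regular automorphism group}, Aequationes Math. \textbf{30} (1986), 55--64.
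\bibitem{GK} M.~Grech and A.~Kisielewicz, \emph{Abelian permutation groups with graphical representations}, arXiv:1910.11816.
\bibitem{LdSAHL} P.-H.~Leemann and M.~de la Salle, \emph{Cayley graphs with few automorphisms: the case of infinite groups}, Ann. H. Lebesgue \textbf{5} (2022), 73--92.
\bibitem{LdS} P.-H.~Leemann and M.~de la Salle, \emph{Most rigid representation and Cayley index of finitely generated groups}, Electron. J. Combin. \textbf{29} (2022); arXiv:2105.02326.
\bibitem{MS} J.~Morris and P.~Spiga, \emph{Classification of finite groups that admit an oriented regular representation}, Bull. Lond. Math. Soc. \textbf{50} (2018), 811--831.
\bibitem{S} A.~J.~Sutherland, \emph{Watkins's conjecture holds for all infinite groups}, arXiv:2610.01049.
\bibitem{FC} A.~J.~Sutherland, \emph{Finite-color reconstruction of groups and coherent configurations}, arXiv:2609.33938.
\bibitem{W} H.~Wielandt, \emph{Permutation groups through invariant relations and invariant functions}, lecture notes, Ohio State University, 1969.
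\end{thebibliography}
\end{document}
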